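# Atomic loss and gain sustain an absorbing-state phase transition in a coherently driven Rydberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local loss and gain of atoms have been proposed as a source of absorbing-state phase transitions in Rydberg lattices. The evidence comes from mean-field theory and from simulations of a rate equation that holds only under strong dephasing. We prove that, in one dimension, both phases occur in the full quantum master equation, even when the laser is perfectly coherent and the exchange of atoms is the only dissipative process. For strong driving and fast refilling, the Rydberg density stays bounded away from zero at all times, uniformly as off-resonant excitation is suppressed. For weak driving, or for low filling at any driving strength, the resonant dynamics dies out. The proof combines the ballistic motion of domain walls with a contour argument for quantum amplitudes.

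## I. Introduction

Transitions into absorbing states are among the simplest collective phenomena without an equilibrium counterpart [1]. Rydberg gases offer a natural setting for them, since a detuned laser excites an atom resonantly only next to an existing excitation [2]. Everest, Marcuzzi and Lesanovsky [3] proposed that the competing process could be the exchange of atoms with a background gas. They assumed that dephasing is much faster than the drive and the exchange, and derived a classical rate equation. Its simulation showed an active and an absorbing phase, and suggested that activity is impossible below a threshold filling. For a coherent laser they found, in mean-field theory, only a transition of equilibrium type.

Coherent facilitation was later studied in the quantum contact process, by field theory [4] and by tensor networks [5]. The version with exactly one excited neighbor is also known as the QXP model [6]. Bootstrap methods have recently given bounds on the steady states and the critical coupling of the quantum contact process [7], but they do not construct an active state. For a classical contact process with randomly blocked sites, survival and extinction were proved by Remenik [8]. That work uses monotone couplings, which are not available here. We know of no published proof of an active phase for the coherent Rydberg chain.

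In this work we give such a proof for the master equation of Ref. [3] with nearest-neighbor interactions. The dephasing rate may vanish, and the loss rates may be comparable to it or larger. No rate equation describes this regime. The main difficulty is that the resonant drive conserves the number of excited clusters, so it cannot produce branching on its own. Branching occurs when a long cluster loses an interior atom. We show that this process outruns the loss of whole clusters.

Several tools are borrowed: the mapping of domain walls to free fermions [9], the comparison with oriented percolation [10], and the summation of fault amplitudes in place of probabilities, which comes from quantum fault tolerance [11].

The paper is organized as follows. Section II defines the model and states the result. Section III treats the absorbing phase. Section IV proves a survival estimate for instantaneous refilling, and Sec. V derives the active phase of the full model from it. Section VI discusses what remains open.

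## II. The model

### A. Master equation and main result

Each site $k\in\mathbb Z$ holds a Rydberg atom $|\uparrow\rangle$, holds a ground-state atom $|\downarrow\rangle$, or is empty, $|0\rangle$. We write $n_k=|\uparrow\rangle\langle\uparrow|_k$, $\sigma^-_k=|\downarrow\rangle\langle\uparrow|_k$ and $\sigma_k^x=\sigma_k^-+\sigma_k^{-\dagger}$. With the detuning opposite to the interaction $V$, the Hamiltonian is

$$H=\Omega\sum_k\sigma^x_k+H_0,\qquad H_0=V\sum_k(n_kn_{k+1}-n_k).$$

Observables evolve with $\Phi_t=e^{t\mathcal L}$, where

$$\mathcal LO=i[H,O]+\mathcal DO,\qquad \mathcal DO=\sum_L\left(L^\dagger OL-\tfrac12\{L^\dagger L,O\}\right).$$

The jump operators on each site are

$$\sqrt{\gamma_\uparrow}\,|0\rangle\langle\uparrow|,\qquad \sqrt{\gamma_\downarrow}\,|0\rangle\langle\downarrow|,\qquad \sqrt{\gamma_B}\,|\downarrow\rangle\langle0|,\qquad \sqrt\Gamma\,n_k .$$

We set $\gamma_\uparrow=1$. As in Ref. [3], all sites are initially excited, and $n(t)=\langle n_k\rangle_t$.

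Let $P_k^{(j)}$ project on the configurations in which site $k$ has $j$ excited neighbors. In the interaction picture of $H_0$, the operators $\sigma_k^-$ and $|0\rangle\langle\uparrow|_k$ acquire the factor $\sum_je^{-i(j-1)Vt}P_k^{(j)}$. The other jump operators and all diagonal observables are unchanged. Averaging over time gives the resonant model, which we denote by $V=\infty$. Its Hamiltonian is

$$H=\Omega\sum_kP^{(1)}_k\sigma^x_k, \tag{1}$$

and its Rydberg loss has three jump operators per site, $|0\rangle\langle\uparrow|_kP_k^{(j)}$. In this model the configurations without excitations are strictly absorbing.

**Theorem.**

(i) *Let $\gamma_\downarrow+\Gamma>0$. There is an $\Omega_0$ such that, for every $\Omega\ge\Omega_0$ and every sufficiently large $\gamma_B$ (depending on $\Omega$),*

$$n(t)\ge1/\Omega\qquad\text{for all }t\ge1 .$$

*This holds for $V=\infty$ and for all sufficiently large finite $V$.*

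(ii) *If $\Omega<1/2$, then $\limsup_{t\to\infty}n(t)=O(1/V)$. For $V=\infty$ the density decays exponentially.*

(iii) *Let $\gamma_\downarrow=\gamma_\uparrow$ and $V=\infty$. There is an $\eta_0>0$, independent of $\Omega$ and $\Gamma$, such that the density decays exponentially whenever the filling $\bar\eta=\gamma_B/(1+\gamma_B)$ is below $\eta_0$.*

Part (i) is the main result. It includes the loss rates $\gamma_\downarrow=\gamma_\uparrow$ of Ref. [3] with $\Gamma=0$. At $V=\infty$, any limit point of the time-averaged state is then a stationary state of positive density, distinct from the absorbing one.

Below, $|A|^2=A^\dagger A$, and $\mathbf 1[\cdot]$ denotes a spectral projector. In Secs. IV and V the constants $c,C>0$ depend only on $\gamma_\downarrow+\Gamma$, unless indicated otherwise. We often use the comparison principle that $\partial_sF_s\ge\mathcal LF_s$ implies $F_s\ge\Phi_s(F_0)$. It follows from Duhamel's formula and the positivity of $\Phi_s$.

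### B. Locality

We need a Lieb–Robinson bound [12] that is uniform in $\gamma_B$ and $V$. In the interaction picture, the generator consists of on-site terms and of three-site terms of norm $O(\Omega)$, for $\Omega\ge1$. Let $O$ be supported in an interval $I$, with $\|O\|\le1$. Let $\Phi_t^{(p)}$ keep all on-site terms, and the three-site terms centered within distance $2p$ of $I$.

The terms added in passing from $p$ to $p+1$ annihilate $\Phi^{(p-1)}_tO$. Hence $\epsilon_p(t)=\|(\Phi_t^{(p+1)}-\Phi_t^{(p)})O\|$ satisfies $\epsilon_p(t)\le C\Omega\int_0^t\epsilon_{p-1}$, and

$$\epsilon_p(t)\le2\,(C\Omega t)^p/p! . \tag{2}$$

Thus $\Phi_tO$ is supported within distance $r$ of $I$, up to an error $Ce^{-r}$, whenever $r\ge C\Omega t$. Moreover, the omitted terms of the generator, applied to $\Phi_t^{(p)}O$, have norm at most $C\Omega\epsilon_{p-1}(t)$.

## III. Absorbing phase

### A. Weak driving

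Put $y_k=i[\sigma_k^x,n_k]$, so that $\mathcal Ln_k=-n_k+\Omega y_k$ for finite $V$. We have

$$y_k(1-P_k^{(0)})\le n_{k-1}+n_{k+1},\qquad i[H_0,\sigma^x_kP_k^{(0)}]=Vy_kP_k^{(0)} .$$

By translation invariance, $\tilde n=\langle n_k-(\Omega/V)\sigma_k^xP_k^{(0)}\rangle$ therefore obeys

$$\partial_t\tilde n\le-(1-2\Omega)\tilde n+O(1/V).$$

For $V=\infty$ only $y_kP_k^{(1)}$ appears, and both corrections are absent. This proves (ii).

### B. Low filling

Here we adapt a percolation argument familiar from classical models [8]. For $\gamma_\downarrow=\gamma_\uparrow$, loss and gain can be generated by independent Poisson marks of rates $1$ and $\gamma_B$ on each site. Given the marks, the occupied sites are known at all times. The Hamiltonian (1) cannot excite an occupied segment that contains no excitation. An excitation at $(k,t)$ thus requires a space-time path of occupied sites leading back to time zero.

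Divide time into intervals of length $\tau$. A cell (one site, one interval) is empty throughout if the preceding cell has a loss mark and neither cell has a gain mark. This condition fails with probability $p\le e^{-\tau}+2\gamma_B\tau$. The conditions for a set of cells are independent if no two cells are consecutive in time.

A self-avoiding path of $r$ cells that all fail the condition therefore exists with probability at most $4^rp^{r/2}$. Take $\tau$ large and then $\gamma_B$ small. Since the required path has $r\ge t/\tau-2$, this proves (iii).

## IV. Active phase for instantaneous refilling

### A. Domain walls and the block estimate

In this section $V=\gamma_B=\infty$, a limit justified in Sec. V. Every site is then occupied, the Hamiltonian is Eq. (1), and the jump operators are

$$L_{k,j}=\sigma_k^-P_k^{(j)}\quad(j=0,1,2),\qquad \sqrt g\,n_k,\qquad g=\gamma_\downarrow+\Gamma>0 .$$

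The operator $d_k=(n_k-n_{k+1})^2$ counts the domain wall on bond $k$. The walls are free fermions [9]:

$$d_k=c_k^\dagger c_k,\qquad H=\Omega\sum_k(c_k^\dagger c_{k+1}+\text{h.c.}).$$

Fermion bilinears are local spin operators. A bilinear in the modes $x<y$ flips the spins $x+1,\dots,y$.

The jump $L_{k,0}$ annihilates two walls, and $L_{k,1}$ moves one. The jump $L_{k,2}$ creates walls on the bonds $k-1$ and $k$, at rate $a_k=n_{k-1}n_kn_{k+1}$. We note that

$$d_k\le n_k+n_{k+1},\qquad n_k-a_k\le d_{k-1}+d_k,\qquad \sum_k(n_k-a_k)\le\sum_kd_k . \tag{3}$$

For a weight $w$ we write $N_w=\sum_xw(x)d_x$ and $U_w=\sum_xw(x)n_x$.

Let $\ell=\lfloor\Omega/20\rfloor$. Block $m$ consists of the sites within distance $\ell$ of $m\ell$. It is *good* if it contains at least $K$ walls or is fully excited. Let $G_m$ be the corresponding projector.

**Proposition.** *For every $\varepsilon>0$ there is a $K\geq 2$ such that, for all large $\Omega$ and all $T\in[1,2]$,*

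$$\|G_{\pm1}\,\Phi_T(1-G_0)\,G_{\pm1}\|\le\varepsilon . \tag{4}$$

Let $Q\ge1-G_0$ project on fewer than $K$ walls in block $0$, and put $Y_s=\Phi_s(Q)$. We show in turn that $Y_s$ is small on states with very many walls, on states with one wall at a known position, and on states with $K$ walls.

### B. Transport of many walls

Set $\zeta=1/100$ and $X_j=\sum_{|i-j|\le\zeta\Omega}(d_i+\Omega^{-1/2}n_i)$.

**Claim 1.** *For all $K$ and $\varepsilon$ there is an $M$ such that, for all large $\Omega$,*

$$Y_s\le\varepsilon+\mathbf 1[X_j<M]\qquad\text{for }|j|\le\Omega/5,\quad 1/4\le s\le2 .$$

The idea is to count the walls whose velocity carries them from $j$ to block $0$ in time $s$.

*The observable.* In units of $\Omega$, the group velocity is $v(q)=-2\sin q$, and the required velocity is $u=-j/(\Omega s)$, with $|u|\le4/5$. Let $F(q)=\sum_rf(r)e^{iqr}$ be a fixed smooth non-negative bump of half-width $\zeta/4$, translated to a momentum where $v=u$. Then $|v-u|\le\zeta/2$ on its support. The moduli $|f(r)|$ do not depend on $u$ and decay faster than any power, and $f(1)\ne0$. Define

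$$\tilde c_x=\sum_rf(r)c_{x+r},\qquad A_x=(c_x+c_x^\dagger)\,\tilde c_x,\qquad O_t=\sum_x\varphi_t(x)|A_x|^2 ,$$

so that $|A_x|^2=\tilde c_x^\dagger\tilde c_x$. The weight is

$$\varphi_t(x)=\alpha\big(\xi-(u-\zeta)t\big)\,\alpha\big((u+\zeta)t-\xi\big),\qquad \xi=(x-j)/\Omega .$$

Here $\alpha$ is smooth and non-decreasing, equal to $0$ below $-2\zeta$ and to $1$ above $-\zeta$. Thus $\varphi_0=1$ for $|x-j|\le\zeta\Omega$, while $\varphi_s$ is supported inside block $0$.

Two elementary facts will be used repeatedly.

(a) The weight $\varphi_t$ and its $\xi$-derivative have bounded total variation. In a sum with such a weight, shifting a bounded summand by $r$ sites costs $O(|r|)$ in norm.

(b) Suppose that $\|B\|\le1$ and that $B$ annihilates the all-$\downarrow$ configuration on its support $S$. Then $|B|^2\le\sum_{k\in S}n_k$, and also $\pm B\le\sum_{k\in S}n_k$ if $B=B^\dagger$. The jump operators and the bilinears in $A_x$ and $O_t$ annihilate this configuration. So do their commutators with jump operators and their images under $\mathcal D$.

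Summing over the rapidly decaying coefficients with the Cauchy–Schwarz inequality, (a) and (b) give

$$\sum_x\varphi(x)|\mathcal DA_x|^2,\quad \pm\mathcal DB,\quad \sum_L|[B,L]|^2\ \ \le\ C(U_\varphi+1) \tag{5}$$

for $B=O_t$, $N_{\varphi^2}$ and $U_{\varphi^2}$.

*Hamiltonian part.* With $J_x=i(\tilde c_x^\dagger\tilde c_{x+1}-\text{h.c.})$ we have $i[H,|A_x|^2]=\Omega(J_{x-1}-J_x)$. Write $\partial_\xi\varphi=\beta_--\beta_+$, where $\beta_\pm\ge0$ come from differentiating the two factors. Summation by parts gives

$$\partial_tO_t+i[H,O_t]=\sum_x\sum_\pm\beta_\pm(x)\Big[\zeta|A_x|^2\pm\big(u|A_x|^2-J_x\big)\Big]+O(1).$$

The brackets are quadratic densities with Fourier symbols $|F|^2[\zeta\pm(u-v)]$, which are squares of smooth functions. By (a), two densities with the same symbol give the same weighted sum up to $O(1)$. Each bracket may therefore be replaced by a positive operator, and

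$$\partial_tO_t+i[H,O_t]\ge-C. \tag{6}$$

*Dissipative part.* We use Lindblad's identity [13]

$$\mathcal D(A^\dagger B)=(\mathcal DA)^\dagger B+A^\dagger\mathcal DB+\sum_L[A,L]^\dagger[B,L]. \tag{7}$$

For every $\mu>0$ it gives

$$\mathcal D|A_x|^2\ge\sum_L|[A_x,L]|^2-\mu|\mathcal DA_x|^2-\mu^{-1}|A_x|^2 .$$

We keep three of the commutators. For $k>x$, the terms of $A_x$ that flip spin $k$ are those with $r\ge k-x$. Hence $|[A_x,n_k]|^2=|\sum_{r\ge k-x}f(r)c_{x+r}|^2$, and

$$|[A_x,n_{x+1}]|^2+|[A_x,n_{x+2}]|^2\ge\tfrac12|f(1)|^2d_{x+1}.$$

For $L=L_{x+1,2}$ we have $L=d_{x+1}L$ and $d_{x+1}|A_x|^2d_{x+1}\ge|f(1)|^2d_{x+1}$. Therefore

$$|[A_x,L]|^2\ge\tfrac12|A_xL|^2-|LA_x|^2\ge\tfrac12|f(1)|^2a_{x+1}-|A_x|^2 .$$

Now sum with the weight $\varphi$, use Eqs. (3) and (5) and fact (a), and choose $\mu$ small. The result is

$$\mathcal DO_t\ge cU_\varphi-C_0O_t-C. \tag{8}$$

*Including all velocities.* Put $b_t=\max(\Omega^{-1/2}-t,0)$ and

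$$Z_t=e^{C_0t}O_t+\lambda\left[(2-\Omega b_t^2)N_{\varphi^2}+b_tU_{\varphi^2}\right]\ge0 .$$

The derivatives of $\varphi^2$ in $t$ and $\xi$ are bounded by $C\varphi$, and the wall current between bonds $x$ and $x+1$ is bounded by $\Omega(d_x+d_{x+1})$. With Eq. (5), this gives $(\partial_t+\mathcal L)N_{\varphi^2}\ge-C(U_\varphi+1)$. Since $P_k^{(1)}\le d_{k-1}+d_k$, we also have

$$(\partial_t+\mathcal L)U_{\varphi^2}\ge-2\Omega N_{\varphi^2}-CU_\varphi-C\Omega .$$

The first term on the right, multiplied by $b_t$, is canceled by the derivative of $2-\Omega b_t^2$. For a small fixed $\lambda$, Eqs. (6) and (8) then yield

$$(\partial_t+\mathcal L)Z_t\ge cU_\varphi-C(1+\Omega b_t). \tag{9}$$

*From the mean to a probability.* Let $R_t=(\kappa+Z_t)^{-1}$. Applying Eq. (7) to $(\kappa+Z)R=1$ gives the exact relation

$$(\partial_t+\mathcal L)R=R\Big[-(\partial_t+\mathcal L)Z+\sum_L[Z,L]^\dagger R\,[Z,L]\Big]R .$$

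By Eq. (5), the sum is at most $C(U_\varphi+1)/\kappa$. For large $\kappa$, Eq. (9) therefore bounds the right side by $C(1+\Omega b_t)/\kappa^2$. Since $\int\Omega b_t\,dt=1/2$,

$$\Phi_s(R_s)\le R_0+C/\kappa^2 .$$

We have $Z_0\ge\lambda X_j$, while $Z_s$ is at most $C$ plus $C$ times the number of walls in block $0$. Inversion reverses the operator order, so $Q\le2\kappa R_s$ for $\kappa\ge C(K+1)$. Hence

$$Y_s\le\frac{2\kappa}{\kappa+\lambda X_j}+\frac C\kappa .$$

Choosing $\kappa$ and then $M$ large proves Claim 1.

### C. Multiplication of a few walls

**Claim 2.** *Fix $M$ and $\varepsilon$, let $\delta$ be sufficiently small, and then let $\Omega$ be sufficiently large. Every state with finitely many excitations and with $d_j=1$ on a given bond has at least $M$ walls at time $\delta$, with probability at least $1-\varepsilon$.*

The mechanism is that clusters can stay short only at special values of the total momentum. A localized wall spreads the total momentum out. The clusters then become long and are split quickly.

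Write $N=\sum_kd_k$ and $U=\sum_kn_k$. The Hamiltonian conserves $N$ and each jump changes it by a definite amount, so $N$ can be treated as a classical variable along quantum trajectories. Discard a trajectory as soon as $N\ge M$. Let $\rho_t$ be the remaining unnormalized state and $\mathcal L^\circ=i[H,\cdot]+\mathcal D^\circ$ the corresponding generator.

A discarded trajectory can return below $M$ only through an annihilation, at a rate at most $M$. The failure probability is thus at most $\operatorname{Tr}\rho_\delta+M\delta$.

Before a trajectory is discarded, its creations exceed its annihilations by at most $(M+1)/2$. For $\delta\le1$ this fact and Eq. (3) give

$$\int_0^\delta\operatorname{Tr}\Big(\rho_t\sum_ka_k\Big)dt\le2M,\qquad \int_0^\delta\operatorname{Tr}(\rho_tU)\,dt\le3M. \tag{10}$$

*The total momentum stays spread out.* Let $S$ be the lattice translation and $W=|h^{-1}\sum_{r=0}^{h-1}S^{2r}|^2$. It commutes with $H$, $N$ and $U$. For unit vectors $\psi=d_j\psi$ and $\phi$ with $N<M$,

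$$\Big|h^{-1}\sum_r\langle\phi,S^{2r}\psi\rangle\Big|\le h^{-1}\sum_r\|d_{j+2r}\phi\|\le\sqrt{M/h}.$$

Hence $\|d_jWd_j\|\le M/h$. This bound applies initially and after every creation jump. The other two kinds of loss jump have total rate at most $M$.

The jumps $\sqrt g\,n_k$ map $S^r$ to $-g(U-\sum_kn_kn_{k+r})S^r$, which has norm at most $g|r|M/2$. Since $UW\ge0$, we find

$$\mathcal L^\circ W\le(M/h)\sum_ka_k+M(1+gh).$$

With Eq. (10), for $t\le\delta$,

$$\operatorname{Tr}(\rho_tW)\le M(1+2M)/h+M(1+gh)\delta . \tag{11}$$

*Short clusters require special momenta.* Let $\Pi=\mathbf 1[U\le\Lambda]$ and $\Pi(s)=e^{isH/\Omega}\Pi e^{-isH/\Omega}$. Let $\bar\Pi$ be the average of $\Pi(s)$ over $0\le s\le\tau$. We claim that, for fixed $M,h,\Lambda$ and on $N<M$,

$$\bar\Pi\le2W+o_\tau(1)\qquad(\tau\to\infty). \tag{12}$$

The operator $\bar\Pi$ commutes with $S$. For a small $\vartheta=\vartheta(h)$ we have $2W\ge1$ wherever $|S^2-1|\le\vartheta$. It remains to bound $\bar\Pi$ where $|S^2-1|>\vartheta$.

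Represent $m$ walls by antisymmetric functions on $\mathbb Z^m$. If $U\le\Lambda$, the walls can be paired within distance $\Lambda$. Thus $\Pi$ is bounded by a sum, over all pairings, of products of the projectors $\pi_{ab}=\mathbf 1[|x_a-x_b|\le\Lambda]$.

Fix a pairing. The total momenta $P_{ab}$ of its pairs commute with $H$ and with its projectors. If $|S^2-1|>\vartheta$, some pair has $|1+e^{iP_{ab}}|>\vartheta/m$. At fixed $P_{ab}$, the relative coordinate of this pair hops freely on $\mathbb Z$ with amplitude $|1+e^{iP_{ab}}|$, up to a phase that can be gauged away. On this coordinate $\pi_{ab}$ has finite rank.

The RAGE theorem [14] states that the time average of a compact operator tends to zero in norm if the Hamiltonian has purely continuous spectrum. The hopping amplitude only rescales time, so the convergence is uniform here. This proves Eq. (12).

*Averaging over the fast motion.* The operator $E=\int_0^\tau(1-s/\tau)\Pi(s)\,ds$ satisfies

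$$\Pi=\bar\Pi-\Omega^{-1}\mathcal L^\circ E+\Omega^{-1}\mathcal D^\circ E .$$

We have $0\le E\le\tau$. Since $\|[H,U]\|\le2M\Omega$, we also have $\|UE\|\le\tau(\Lambda+2M\tau)$. Hence $\mathcal D^\circ E\le(1+g)(\tau U+\|UE\|)$. By Eq. (10), the last two terms in the identity contribute at most $C(M,\Lambda,\tau)/\Omega$ to $\int_0^\delta\operatorname{Tr}(\rho_t\Pi)\,dt$.

Finally, $1\le\Pi+U/\Lambda$, and $\operatorname{Tr}\rho_t$ is non-increasing. Equations (10)–(12) then give

$$\operatorname{Tr}\rho_\delta\le\frac{2M(1+2M)}h+2M(1+gh)\delta+\frac{3M}{\Lambda\delta}+o_\tau(1)+\frac{C(M,\Lambda,\tau)}{\Omega\delta}.$$

Choosing $h,\delta,\Lambda,\tau,\Omega$ in this order proves Claim 2.

### D. A localized wall in an arbitrary background

**Claim 3.** *For all $K$ and $\varepsilon$ and all large $\Omega$,*

$$\|Y_s^{1/2}d_j\|\le\varepsilon\qquad\text{for }|j|\le\Omega/5,\quad1/2\le s\le2 .$$

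Apply Claim 1 with an error $\varepsilon_1$, which fixes $M$. Split a vector $\psi=d_j\psi$ according to whether $X_j\ge M$. On the part with $X_j\ge M$, the expectation of $Y_s$ is at most $\varepsilon_1$. For the other part we use

$$Y_s=\Phi_\delta(Y_{s-\delta})\le\varepsilon_1+\Phi_\delta(\mathbf 1[X_j<M]),\qquad\delta\le1/4 .$$

Place $M$ consecutive cells of $\lfloor\zeta\Omega/M\rfloor$ sites on each side of bond $j$. If $X_j<M$, each side has a cell without an internal wall. For large $\Omega$ this cell cannot be fully excited, since it would then contribute more than $M$ to $X_j$. It is therefore in the all-$\downarrow$ state. Decompose the vector into at most $M^2$ orthogonal components, labeled by the nearest such cell on each side.

For one component, let $I$ be the interval between the midpoints of its two cells. Let $Q_I\ge\mathbf 1[X_j<M]$ project on fewer than $M$ walls in $I$. Choose $\delta$ so small that the light cone of Eq. (2) spans less than a quarter of a cell.

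Setting all spins beyond the two cells to $\downarrow$ then changes $\langle\Phi_\delta Q_I\rangle$ by $o(1)$ as $\Omega\to\infty$. In the modified state, the expected number of walls outside $I$ at time $\delta$ is also $o(1)$. This follows from Eq. (2) and the stationarity of the all-$\downarrow$ state.

The modified state has finitely many excitations and $d_j=1$. Claim 2, with error $\varepsilon_1/M^2$, gives $\langle\Phi_\delta Q_I\rangle\le\varepsilon_1/M^2+o(1)$. Adding the components by the triangle and Cauchy–Schwarz inequalities, we obtain $\|Y_s^{1/2}\psi\|\le C\sqrt{\varepsilon_1}\|\psi\|$. This proves Claim 3.

### E. From a good block to a localized wall

It remains to show that a good block is likely to undergo a jump that localizes a wall. Let $\mathcal K=\{k:|k|\le\Omega/6\}$ and, in this subsection, $U=\sum_{k\in\mathcal K}n_k$. Apply Claim 3 with an error $\varepsilon_2\le1$. For $k\in\mathcal K$ we use

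$$L_{k,2}=d_kL_{k,2},\qquad n_k=a_k+d_{k-1}n_k+d_k(1-d_{k-1})n_k .$$

Since $\|Y_s\|\le1$, these identities imply, for $1/2\le s\le2$,

$$L_{k,2}^\dagger Y_sL_{k,2}\le\varepsilon_2n_k,\qquad n_kY_sn_k\le a_kY_sa_k+8\varepsilon_2n_k .$$

Define $\mathcal L'$ from $\mathcal L$ by replacing $L_{k,2}^\dagger OL_{k,2}+g\,n_kOn_k$ with $g\,a_kOa_k$ for all $k\in\mathcal K$. It generates a completely positive semigroup. With $g_0=\min(1,g)$,

$$\mathcal L'1=-\sum_{k\in\mathcal K}\big[a_k+g(n_k-a_k)\big]\le-g_0U .$$

In particular, $\int_0^{1/2}e^{r\mathcal L'}U\,dr\le1/g_0$. Since $\partial_sY_s\le\mathcal L'Y_s+C\varepsilon_2U$, Duhamel's formula on $[T-\frac12,T]$ gives

$$Y_T\le e^{\mathcal L'/2}1+C\varepsilon_2 . \tag{13}$$

Let $\chi$ equal $1$ for $|x|\le\Omega/10$ and fall linearly to $0$ at $|x|=3\Omega/20$. Consider the diagonal operator $F_r=(1+\theta rN_\chi)^{-1}$ for $0\le r\le1/2$. The contributions to $\mathcal L'F-\partial_rF$ are bounded as follows.

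- We have $\pm i[H,N_\chi]\le CU$, so $i[H,F]\le C\theta\,UF$.
- A retained loss jump multiplies $F$ by at most $1+\theta$, and affects it only if $k\in\mathcal K$. These jumps contribute at most $\theta\,UF$.
- The modified terms contribute $(\mathcal L'1)F\le-g_0UF$.
- The time derivative is $-\partial_rF=\theta N_\chi F^2\le2\theta\,UF$.

For a small $\theta=\theta(g)$ the sum is non-positive. The comparison principle then gives $e^{\mathcal L'/2}1\le F_{1/2}$.

By Eq. (13), $Y_T$ is at most $(1+\theta K/2)^{-1}+C\varepsilon_2$ on states with at least $K$ walls in block $\pm1$. If that block is fully excited, then $X_{\pm\ell}\ge\zeta\sqrt\Omega$ and Claim 1 applies directly. Choose $K$ large, then $\varepsilon_2$ small, then $\Omega$ large. The triangle inequality for $\|Y_T^{1/2}G_{\pm1}\|$ now proves the Proposition.

## V. Active phase of the full model

### A. Finite refilling rate and interaction

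We define walls and good blocks through the $n_k$ as before, so that empty sites count as unexcited. By Eq. (2), the evolution of $1-G_0$ for $T\le2$ can be truncated to a box of radius $C\Omega$. The error is $o(1)$ as $\Omega\to\infty$, uniformly in $\gamma_B$ and $V$. At fixed $\Omega$ the box is finite-dimensional, and two limits can be taken in norm.

First, as $V\to\infty$, the interaction-picture propagator converges to that of the time-averaged generator. This follows from the Riemann–Lebesgue lemma applied to the Dyson series.

Second, write the averaged generator in the Schrödinger picture as $\gamma_B\mathcal G+\mathcal L_1$. The channel $\mathcal P=\lim_{t\to\infty}e^{t\mathcal G}$ fills every empty site with a ground-state atom. The strong-damping limit [15] states that

$$e^{T(\gamma_B\mathcal G+\mathcal L_1)}\longrightarrow e^{T\mathcal P\mathcal L_1\mathcal P}\,\mathcal P\qquad(\gamma_B\to\infty),$$

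uniformly for $T\in[1,2]$.

Under $\mathcal P$, Rydberg loss becomes $L_{k,j}$. Ground-state loss becomes $\sqrt{\gamma_\downarrow}(1-n_k)$, which has the same dissipator as $\sqrt{\gamma_\downarrow}\,n_k$. The limit is thus the model of Sec. IV. Since $\mathcal P$ preserves every $n_k$, Eq. (4) holds for the truncated full model with $3\varepsilon$ in place of $\varepsilon$, once $\gamma_B$ and then $V$ are large enough.

### B. Simultaneous failures

Choose an integer $D$, independent of $\varepsilon$ and $\Omega$, such that no term of the generator touches the boxes of two blocks whose labels differ by $D$ or more. Consider $f$ blocks $m_1,\dots,m_f$ separated in this way, and let $m_i'=m_i\pm1$.

Let $E_i(s)\ge0$ be the observable $1-G_{m_i}$ evolved backward for a time $s$ inside its own box. By Sec. II B, the omitted terms of the generator applied to $E_i(s)$ have norm at most $\varepsilon$ for large $\Omega$. The generator obeys the Leibniz rule on a product over these boxes, and factors from different boxes commute.

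Hence $\prod_i(E_i(s)+\varepsilon s)$ satisfies the hypothesis of the comparison principle. It follows that

$$\Big\|\prod_iG_{m_i'}\;\Phi_T\Big(\prod_i(1-G_{m_i})\Big)\prod_iG_{m_i'}\Big\|\le(5\varepsilon)^f . \tag{14}$$

### C. Contour argument

Write $t=\nu T$ with $\nu=\lfloor t\rfloor$ and $T\in[1,2]$. We work on a long finite chain, and the estimates will be uniform in its length. Dilate each time step to an isometry $\mathcal U$ with a fresh environment, and let $\Psi_0$ be the initial state.

The points $(m,r)$ with $m+r-\nu$ even form a triangular lattice, in which $(m,r)$ is adjacent to $(m\pm1,r\pm1)$ and $(m\pm2,r)$. At every point of the cone $1\le r\le\nu$, $|m|\le\nu-r$, insert $1=G_m+(1-G_m)$ after step $r$. Projectors at equal times commute. The vector

$$\Psi=(1-G_0)\,\mathcal U^\nu\Psi_0$$

becomes a sum over labelings of the cone by "good" and "bad", with $(0,\nu)$ bad. Label all other points good. In row $0$ this agrees with the initial state.

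Each labeling determines a unique closed interface $\omega$ on the dual honeycomb lattice, passing between $(0,\nu)$ and $(1,\nu+1)$. Prescribing $\omega$ fixes exactly the labels adjacent to it: bad on one side and good on the other. The sum over all remaining labels gives identity operators. Therefore

$$\Psi=\sum_\omega\Pi_\nu^\omega\,\mathcal U\,\Pi^\omega_{\nu-1}\,\mathcal U\cdots\Pi_1^\omega\,\mathcal U\,\Pi_0^\omega\,\Psi_0 ,$$

where $\Pi_r^\omega$ is the product of the projectors prescribed in row $r$.

Call a slanted bond crossed by $\omega$ a *fault* if its lower end is good and its upper end is bad. Consecutive edges of $\omega$ cross bonds of different directions, so at least half of the crossed bonds are slanted. Along each slanted lattice line, entries into the loop alternate with exits. Exactly half of the crossed slanted bonds are therefore faults.

The upper end of a fault lies in the cone, and its lower end lies in the cone or in row $0$. Each upper end belongs to at most two faults. We can thus select at least $|\omega|/(8D)$ faults with distinct upper ends, all in one residue class of $m$ modulo $D$.

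If $f_r$ of these end in row $r$, Eq. (14) gives $\|\Pi_r^\omega\,\mathcal U\,\Pi_{r-1}^\omega\|\le(5\varepsilon)^{f_r/2}$. There are at most $2^L$ interfaces of length $L$, and $L\ge6$. Hence

$$\|\Psi\|\le\sum_{L\ge6}2^L(5\varepsilon)^{L/(16D)}\le\frac12$$

for a sufficiently small $\varepsilon$, independently of $\nu$.

Block $0$ is therefore good at time $t$ with probability at least $3/4$, and this bound passes to the infinite chain. A good block contains an excitation and has at most $\Omega/10+1$ sites. By translation invariance,

$$n(t)\ge\frac{3/4}{\Omega/10+1}\ge\frac1\Omega .$$

This proves part (i) of the Theorem.

## VI. Conclusions

We have shown that a facilitated Rydberg chain with atomic loss and gain has both an absorbing and an active phase at the level of the quantum master equation. The strong dephasing assumed in Ref. [3] is not needed, and the exchange of atoms alone is sufficient. Part (iii) also establishes a threshold filling below which no driving strength sustains activity, as the simulations of Ref. [3] suggested for the classical limit.

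The result is restricted to one dimension and to nearest-neighbor interactions. The thresholds are not explicit, and the required refilling rate depends on $\Omega$. We have not determined the order of the transition or its exponents, nor shown that there is a single critical point.

The case $\gamma_\downarrow=\Gamma=0$ also remains open. The Hamiltonian (1) annihilates a tower of scar states made of isolated excitations with momentum $\pi$ [16]. These states contain many walls but no cluster that could be split. In our argument they are destroyed by the loss of ground-state atoms, which reveals where the excitations are and so acts as a weak effective dephasing. Treating Rydberg loss alone would require a notion of a good block that excludes them.

## References

[1] H. Hinrichsen, Adv. Phys. **49**, 815 (2000).

[2] M. Marcuzzi, E. Levi, W. Li, J. P. Garrahan, B. Olmos and I. Lesanovsky, New J. Phys. **17**, 072003 (2015).

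[3] B. Everest, M. Marcuzzi and I. Lesanovsky, Phys. Rev. A **93**, 023409 (2016); arXiv:1507.06909.

[4] M. Marcuzzi, M. Buchhold, S. Diehl and I. Lesanovsky, Phys. Rev. Lett. **116**, 245701 (2016); M. Buchhold, B. Everest, M. Marcuzzi, I. Lesanovsky and S. Diehl, Phys. Rev. B **95**, 014308 (2017).

[5] F. Carollo, E. Gillman, H. Weimer and I. Lesanovsky, Phys. Rev. Lett. **123**, 100604 (2019).

[6] J. Bohm, R. Schmidt, M. Fleischhauer and D. Brady, arXiv:2604.03184.

[7] M. Cho, C. O. Nancarrow, P. Tadić and Y. Xin, arXiv:2604.19862.

[8] D. Remenik, Ann. Appl. Probab. **18**, 2392 (2008).

[9] M. Ostmann, M. Marcuzzi, J. P. Garrahan and I. Lesanovsky, Phys. Rev. A **99**, 060101(R) (2019).

[10] R. Durrett, Ann. Probab. **12**, 999 (1984).

[11] B. M. Terhal and G. Burkard, Phys. Rev. A **71**, 012336 (2005); P. Aliferis, D. Gottesman and J. Preskill, Quantum Inf. Comput. **6**, 97 (2006).

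[12] D. Poulin, Phys. Rev. Lett. **104**, 190401 (2010); T. Barthel and M. Kliesch, Phys. Rev. Lett. **108**, 230504 (2012).

[13] G. Lindblad, Commun. Math. Phys. **48**, 119 (1976).

[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics III* (Academic Press, 1979), appendix to Sec. XI.17.

[15] D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio and K. Yuasa, Quantum **3**, 152 (2019).

[16] T. Iadecola and M. Schecter, Phys. Rev. B **101**, 024306 (2020).
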